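\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ill}{\operatorname{ill}}

\begin{document}

\title{Flag vectors of colored Eulerian complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear inequalities for the flag vectors of properly colored Eulerian
complexes are shown to be undecidable. This holds in every fixed dimension at
least three, with a fixed number of colors, and also for boundaries of
simplicial polytopes. The closed cone of these flag vectors is not finitely
generated. It is not even semialgebraic.
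\end{abstract}

\section{Introduction}

The flag vector of a graded poset counts the faces of its order complex
according to the ranks of their vertices. The same count can be made in any
simplicial complex whose vertices are properly colored, a point of view that
goes back to Stanley \cite{Stanley-balanced}. The order complex of an Eulerian
poset is an Eulerian complex, and its coloring by rank uses as few colors as
possible.

Several classical problems on linear inequalities for face numbers have finite
answers. For $f$-vectors of simplicial polytopes this follows from the
$g$-theorem \cite{Billera-Lee,Stanley-g}. Billera and Hetyei
\cite{Billera-Hetyei} found a finite list for flag vectors of graded posets,
and work of Stanley \cite{Stanley-flag} and Karu \cite{Karu} gives one for
Gorenstein$^*$ posets. Bayer and Hetyei \cite{Bayer-Hetyei} found the list for
Eulerian posets of rank at most seven, and conjectured that it is finite in
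every rank. For convex polytopes, Nevo \cite[Problem 1.6]{Nevo-yard} asked
whether the validity of a linear inequality can be decided at all. His model
was the theorem of Hatami and Norine \cite{Hatami-Norine} on graph densities.
He recently proved that solvability of a \emph{system of equations} in the
flag numbers of a polytope is undecidable in each dimension at least $177$
\cite{Nevo-affine}. That result, like the one of Sj\"oberg and Ziegler
\cite{SZ}, concerns the set of face vectors and not the closed cone it spans.

We ask whether the finite answers persist when the coloring may use more colors
than necessary. They do not. There is a number $k$ such that no algorithm
decides which linear inequalities hold for the flag vectors of $k$-colored
simplicial $4$-polytopes. The same is true in every higher dimension, and for
spheres, manifolds and Eulerian complexes. In all these cases the closed cone of
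flag vectors is not semialgebraic (Theorem~\ref{main}). In particular the
extension of the Bayer--Hetyei conjecture to colored Eulerian complexes is
false. The extra colors are essential to our proof. We do not settle that
conjecture for posets, or Nevo's question for uncolored polytopes.

The proof rests on a simple observation. An edge of a triangulated
$3$-manifold lies in at least three tetrahedra, so a linear form in the flag
numbers can penalize the edges of given colors that lie in more. If an edge lies
in exactly three, then the vertices of its link have different colors. This is
enough to prevent a colored pattern from folding back on itself, and so to
force a planar grid. On the grid we run a Turing machine, as in the work of Wang
and Berger on tilings \cite{Wang,Berger}. Charging a failed computation to a
defect of the tiling is a device familiar from the study of ground state
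energies; see \cite{Watson-Cubitt}.

After the definitions below, Section~\ref{sec-grid} constructs $4$-polytopes
that carry a computation. Section~\ref{sec-ineq} proves a family of
inequalities for all colored $3$-dimensional pseudomanifolds.
Section~\ref{sec-cone} compares the two and draws the conclusions about the
cone.

\subsection{Background}

All complexes are finite simplicial complexes. A \emph{$k$-colored complex}
is a complex $\Delta$ with a map from its vertices to a fixed set of $k$
colors, such that the ends of every edge get different colors. Not every
color need occur. For a set $S$ of colors, $f_S(\Delta)$ is the number of faces
whose set of colors is $S$. These numbers form the \emph{flag vector} of
$\Delta$. A \emph{form} is a linear combination of the $f_S$.

A \emph{pseudomanifold} is a pure complex in which every face of codimension
one lies in exactly two facets. No connectivity is assumed. A pure complex is
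\emph{Eulerian} if its face poset, with a maximum element adjoined, is
Eulerian. Boundaries of simplicial polytopes are Eulerian, and Eulerian
complexes are pseudomanifolds.

In a $3$-dimensional pseudomanifold the link of an edge $e$ is a disjoint union
of cycles. The number of its vertices equals the number of tetrahedra containing
$e$. We denote this number by $\deg e$. Thus $\deg e\ge 3$, with equality only
if the link is a triangle.

\begin{definition}
A class $\cK$ of $k$-colored $(d-1)$-dimensional pseudomanifolds is
\emph{$(d,k)$-admissible} if it contains every $k$-colored boundary complex of a
simplicial $d$-polytope. Write $\cC_{\cK}$ for the closed convex cone spanned
by the flag vectors of its members.
\end{definition}

Polytopes, spheres, closed manifolds and Eulerian complexes each form an
admissible class.

\subsection{Tableaux and tiles}
\label{ss-tiles}

Fix a recursively enumerable set $K$ of nonnegative integers. Choose a
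deterministic Turing machine with tape cells $0,1,2,\ldots$ as follows. On
input $n$ the tape contains the letter $\vdash$, then $n$ ones, then blanks, and
the head is on cell $0$. The machine never leaves the tape, never erases
$\vdash$, and never writes it elsewhere. It halts if and only if $n\in K$. Its
running time $\tau(n)$, which is infinite for $n\notin K$, is greater than $n$.

The \emph{tableau} $T_n$ assigns a symbol to each $(i,j)\in\Z^2$. Call $(i,j)$
\emph{active} if $0\le j\le\tau(n)$ and $0\le i\le n+j+1$. Every other
position gets the symbol $0$. The symbol at an active position records the
letter in cell $i$ at time $j$, and the state of the machine if the head is
there. It also records which of the following four attributes hold:
\[
\begin{array}{ll}
\mbox{\emph{first}: } j=0, & \mbox{\emph{last}: } j=\tau(n),\\
\mbox{\emph{end}: } i=n+j+1,\qquad & \mbox{\emph{shaded}: } j<i\le n.
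\end{array}
\]
There are finitely many symbols. Row $0$ of $T_n$ consists of a \emph{corner}
symbol, $n$ copies of an \emph{input} symbol, and a \emph{terminal} symbol.
These three symbols do not depend on $n$, and the input symbol is shaded. In
all, $T_n$ has $n(n+1)/2$ shaded positions.

\begin{definition}
A \emph{tile} is a quadruple $\theta=(\theta_L,\theta_C,\theta_R,\theta_U)$ of
symbols that occur in some tableau at positions $(i-1,j)$, $(i,j)$, $(i+1,j)$
and $(i,j+1)$, respectively.
\end{definition}

\begin{lemma}
\label{tiles}
Every tile $\theta$ has the following properties.
\begin{enumerate}
\item[(i)] If $\theta_C$ is the input symbol, then $\theta_L$ is the input or
corner symbol. If $\theta_C$ is the input or corner symbol, then $\theta_R$ is
the input or terminal symbol.
\item[(ii)] If $\theta_L$ and $\theta_C$ are shaded, then $\theta_U$ is shaded
and not first.
\item[(iii)] If $\theta_C$ has the letter $\vdash$, then $\theta_L=0$. If
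$\theta_C$ is an end, then $\theta_R=0$. If $\theta_L$ is an end, then
$\theta_C=\theta_R=0$.
\item[(iv)] If one of $\theta_L,\theta_C$ is active and not last, then
$\theta_U$ is active. Apart from the attribute ``last'', it is determined by
$(\theta_L,\theta_C,\theta_R)$.
\item[(v)] If $\theta_C$ and $\theta_R$ are active, then both or neither are
last. If $\theta_C$ carries a nonhalting state, then it is not last.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i), (iii) and (v) are read off from the definition, and so is (ii),
because $\tau(n)>n$. In (iv), the transition rule of the machine gives the
letter and the state, with $0$ read as a blank cell. Moreover $\theta_U$ is not
first, it is an end exactly when $\theta_L$ is, and it is shaded exactly when
$\theta_L$ and $\theta_C$ both are.
\end{proof}

\section{Grid polytopes}
\label{sec-grid}

Let $e_1,e_2\in\R^2$ be unit vectors at an angle of $60^\circ$. The lattice
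$\Lambda=\Z e_1+\Z e_2$ is the vertex set of the tiling of the plane by unit
equilateral triangles. Call $\pm e_1$, $\pm e_2$, $\pm(e_2-e_1)$ the six
\emph{directions}. They are distinct modulo $3\Lambda$. The quotient of the
tiling by $3\Lambda$ is a triangulated torus $\T$ with $9$ vertices and $18$
triangles.

We use the following colors:
\begin{itemize}
\item one \emph{apex} color;
\item a \emph{center} color for each triangle of $\T$;
\item a \emph{grid} color $(p,\theta)$ for each vertex $p$ of $\T$ and each
tile $\theta$;
\item at least twelve \emph{spare} colors.
\end{itemize}
Let $k(K)$ be the total when there are exactly twelve spare colors. A vertex is
called an apex, center or grid vertex according to its color. A center vertex
\emph{lies over} its triangle, and a vertex of color $(p,\theta)$ lies over $p$.

Two grid colors $(p,\theta)$ and $(p',\theta')$ \emph{match} if $pp'$ is an
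edge of $\T$ and the following hold, for both orders of the two colors:
\[
p'=p+e_1\ \Longrightarrow\ \theta_R=\theta'_C \mbox{ and }
\theta_C=\theta'_L,
\qquad
p'=p+e_2\ \Longrightarrow\ \theta_U=\theta'_C .
\]

\begin{definition}
Let $\Delta$ be a $3$-dimensional pseudomanifold with these colors. A
tetrahedron is \emph{legal} if two of its vertices are grid vertices with
matching colors, over an edge $pp'$ of $\T$, and each of the other two is an
apex vertex or a center vertex over a triangle containing $pp'$. Write $\ill e$
for the number of illegal tetrahedra containing the edge $e$.

An edge is \emph{short} if it joins two grid vertices, or an apex vertex and a
center vertex. An edge joining an apex vertex and a grid vertex is a
\emph{site}. If that grid vertex has color $(p,\theta)$, the \emph{symbol} of
the site is $\theta_C$.
\end{definition}

Put
\begin{align}
A&=\sum_{e\ \mathrm{short}}(\deg e-3+\ill e),\label{defA}\\
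D&=\sum_{x\ \mathrm{a\ site}}(\deg x-12+12\ill x)+96A.\label{defD}
\end{align}
Let $N_0$, $N_1$ and $N_*$ count the sites whose symbol is the corner symbol,
the input symbol, and a shaded symbol, respectively. Put $N_2=2N_*-N_1$. All of
these are forms with integer coefficients. Indeed, there are $f_S$ edges with
color set $S$, the sum of their degrees is $\sum_{T\supseteq S,\,|T|=4}f_T$,
and the legality of a tetrahedron depends only on its colors.

The polytopes we need come from inserting a center in every triangle of the
plane tiling and then flipping all the old edges. In the plane this is the
$\sqrt3$-subdivision of Kobbelt \cite{Kobbelt}. We record each flip by a
tetrahedron, and obtain convexity from the usual lifting to a paraboloid
\cite{ES}.

\begin{proposition}
\label{polytopes}
For every $n\in K$ there are a number $\rho>0$ and colored boundaries
$\Delta_m$ of simplicial $4$-polytopes such that, as $m\to\infty$,
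\[
D(\Delta_m)=O(m),\qquad
(N_0,N_1,N_2)(\Delta_m)=\rho m^2\,(1,n,n^2)+O(m).
\]
\end{proposition}

\begin{proof}
Step 1 is to construct a polytope. Let $\Pi$ be the parallelogram spanned by
$me_1$ and $me_2$. In $\R\times\R^2\times\R\times\R$, with coordinates
$(h,y,z,w)$, take the vectors
\[
(1,v,0,|v|^2),\qquad (1,c,1,|c|^2),\qquad o=(0,0,-1,\tfrac14).
\]
Here $v$ runs over $\Lambda\cap\Pi$, and $c$ runs over the centers of the
triangles in $\Pi$. We denote the first two kinds of vectors simply by $v$ and
$c$. The functional $h+w$ is positive on all these vectors, so they generate the
cone over a polytope $Q$.

For $\xi\in\R^2$ and $a,b\in\R$, the functional
\[
w-2\langle \xi,y\rangle+(|\xi|^2-a)h+(a-b)z
\]
takes the values
\[
|v-\xi|^2-a \ \mbox{ at } v,\qquad
|c-\xi|^2-b \ \mbox{ at } c,\qquad
\tfrac14-a+b \ \mbox{ at } o.
\]
Let $uv$ be an edge of the plane tiling. Let $c,c'$ be the centers of its two
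triangles. They have squared distance $1/12$ from the midpoint of $uv$.

First let $\xi$ be that midpoint, and take $a=1/4$, $b=1/12$. The lattice
points nearest to $\xi$ are $u,v$, and the nearest centers are $c,c'$. So the
functional vanishes at $u,v,c,c'$ and is positive at all the other vectors.

Next let $\xi$ lie halfway between the midpoint and $c$, and take $a=13/48$,
$b=1/48$. The nearest lattice points are still $u,v$, and the only nearest
center is $c$. This functional vanishes at $u,v,c,o$ and is positive at all the
other vectors.

Both quadruples are linearly independent. Hence $Q$ has dimension four, and
\begin{equation}
\label{facets}
\{u,v,c,c'\}\quad\mbox{and}\quad\{u,v,c,o\}
\end{equation}
are facets of $Q$ whenever the centers involved lie in $\Pi$. Let $B$ be the
simplicial complex generated by these facets. It contains every vertex of $Q$.

Step 2 is to make the polytope simplicial. Perform a stellar subdivision at
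each proper face of $Q$ that is not in $B$, in order of decreasing dimension.
Stellar subdivisions preserve polytopality \cite{Ewald-Shephard}. The result is
the boundary $\Delta_m$ of a simplicial $4$-polytope. Each of its faces consists
of a face of $B$, possibly empty, and the new vertices belonging to a chain of
faces outside $B$. In particular $B\subseteq\Delta_m$, and every edge between
two old vertices belongs to $B$.

Step 3 is the coloring. Since $n\in K$, the active positions of $T_n$ lie in
$[0,R-3]^2$ for some integer $R$. Extend the restriction of $T_n$ to
$[-1,R-2]^2$ periodically, with period $R$ in both coordinates. In the resulting
array, the symbols at $(i-1,j)$, $(i,j)$, $(i+1,j)$, $(i,j+1)$ always form a
tile $\theta(i,j)$.

Give $o$ the apex color, and give each $c$ the color of its triangle modulo
$3\Lambda$. Give a lattice point $v=ie_1+je_2$ in the interior of $\Pi$ the
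color $(v+3\Lambda,\theta(i,j))$. Color the lattice points on the boundary of
$\Pi$ by their classes modulo $3\Lambda$, using nine spare colors. Color each
new vertex by the dimension of its face, using three more. This coloring is
proper.

By Step 2, all short edges and sites belong to $B$. The facets (\ref{facets})
form a cycle of length $3$ around each short edge, and a cycle of length $12$
around each site. The link of an edge of a $4$-polytope is a single cycle, so
these are the entire links. A tetrahedron of $B$ is legal unless it contains a
lattice point on the boundary of $\Pi$. There are $O(m)$ such tetrahedra, and
therefore $D(\Delta_m)=O(m)$.

Finally, the sites correspond to the interior lattice points of $\Pi$. Each
period of the array has one corner symbol, $n$ input symbols and $n(n+1)/2$
shaded symbols. This gives the second formula, with $\rho=R^{-2}$.
\end{proof}

\section{Inequalities}
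\label{sec-ineq}

In this section $\Delta$ is an arbitrary $3$-dimensional pseudomanifold with the
colors of Section~\ref{sec-grid}. We first show that its sites form a planar
grid locally, with a number of exceptions bounded in terms of $D$.

Every summand of (\ref{defA}) is nonnegative. Call a short edge \emph{faulty}
if its summand is positive. A site is \emph{clean} if every tetrahedron
containing it is legal and has no faulty edge. A site is \emph{good} if it is
clean and has degree $12$. Otherwise it is \emph{bad}.

\begin{lemma}[Unfolding Lemma]
\label{unfold}
Let $ov$ be a good site, with $v$ over $p$. Its link is a $12$-cycle whose
vertices lie alternately over the six neighbors of $p$ and the six triangles
containing $p$, in their cyclic order. Moreover,
\[
\sum_{x\ \mathrm{bad}}\deg x\le 2D .
\]
\end{lemma}

\begin{proof}
A short edge that is not faulty has a triangle as its link, and its three
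tetrahedra are legal. There are two cases.
\begin{enumerate}
\item[(a)] The edge joins an apex vertex to a center vertex over a triangle $t$.
Then any two vertices of the link lie over the two ends of an edge of $t$. So
the link lies over the three vertices of $t$.
\item[(b)] The edge joins grid vertices over $p$ and $p'$. Only three colors can
occur in the link: the apex color and the colors of the two triangles containing
$pp'$. Since the coloring is proper, each occurs once.
\end{enumerate}

Let $ov$ be a clean site, with $v$ over $p$. Let $Z$ be the $12$-cycle formed by
the neighbors of $p$ and the triangles containing $p$. Every edge of the link of
$ov$ joins a grid vertex over a neighbor $p'$ of $p$ to a center vertex over a
triangle containing $pp'$. Thus the link maps to $Z$.

If $c$ is a center vertex of this link, then (a), applied to $oc$, shows that
the two neighbors of $c$ have different images. If $u$ is a grid vertex of the
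link, then (b), applied to $uv$, shows the same for $u$. So the map is a
covering of $Z$. This proves the first assertion. It also shows that a clean bad
site $x$ has degree at least $24$, so that $\deg x-12\ge\frac12\deg x$.

The degree of a faulty edge is at most four times its summand in (\ref{defA}).
Hence at most $4A$ tetrahedra have a faulty edge. A legal tetrahedron contains
at most two sites. So the number of sites that are not clean is at most
$\sum_x\ill x+8A$. By (\ref{defD}),
\[
D\ \ge \sum_{x\ \mathrm{not\ clean}}\deg x
+\sum_{x\ \mathrm{clean}}(\deg x-12)
\ \ge\ \frac12\sum_{x\ \mathrm{bad}}\deg x. \qedhere
\]
\end{proof}

\begin{definition}
Let $x=ov$ be a good site with $v$ over $p$, and let $\delta$ be a direction.
Then $x+\delta$ denotes the site $ou$, where $u$ is the vertex of the link of
$x$ that lies over $p+\delta$. The site $x+\delta$ may be bad. We write
$x-\delta$ for $x+(-\delta)$, and $x+i\delta$ for the result of $i$ such steps,
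when they can be made.

A \emph{walk} is a sequence of zero or more steps. All of its sites, except
possibly the final one, are therefore good. A site is \emph{$r$-safe} if every
walk from it with at most $r$ steps ends at a good site.
\end{definition}

A walk with at most $s$ steps from an $(r+s)$-safe site ends at an $r$-safe
site.

\begin{lemma}
\label{grid}
Let $x$ be a good site.
\begin{enumerate}
\item[(i)] If $x+\delta$ is good, then $(x+\delta)-\delta=x$.
\item[(ii)] If $x+e_1$ and $x+e_2$ are good, then $(x+e_1)+e_2=(x+e_2)+e_1$.
\item[(iii)] The symbols of $x-e_1$, $x$, $x+e_1$, $x+e_2$ form a tile.
\end{enumerate}
Furthermore, for each $r\ge0$ at most $6^rD$ sites fail to be $r$-safe.
\end{lemma}

\begin{proof}
Write $x=ov$ and $x+\delta=ou$. Then $v$ is in the link of $ou$, which gives
(i). The color of $v$ matches the color of every grid vertex in the link of $x$.
So the four symbols in (iii) form the tile that appears in the color of $v$.

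Let $\delta,\delta'$ be directions at an angle of $60^\circ$, and write
$x+\delta=ou$ and $x+\delta'=ou'$. Let $c$ be the center vertex between $u$ and
$u'$ in the link of $x$. The link of $oc$ is the triangle $vuu'$, so $u'$ is in
the link of $ou$. Hence
\[
(x+\delta)+(\delta'-\delta)=x+\delta'
\quad\mbox{whenever $x$ and $x+\delta$ are good.}
\]
Put $y=x+e_1$ and $z=x+e_2$. The identity at $x$ gives $y+(e_2-e_1)=z$. The
identity at $y$, with $\delta=e_2-e_1$ and $\delta'=e_2$, then gives
$z+e_1=y+e_2$. This is (ii).

By Lemma~\ref{unfold} there are at most $2D/3$ bad sites. A site $y$ can be
reached in one step from at most $\deg y$ sites, and from at most six if $y$ is
good. So for $\ell\ge1$ there are at most $2D\cdot6^{\ell-1}$ walks with $\ell$
steps that end at a bad site. The last assertion follows from
$\frac23+\frac25(6^r-1)\le 6^r$.
\end{proof}

Call a site $x$ a \emph{false start} if there is an $n\notin K$ with the
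following property. The sites $x+ie_1$, for $0\le i\le n+2$, exist and are good,
and those with $i\le n+1$ spell row $0$ of $T_n$. The position of the terminal
symbol shows that $x$ determines $n$. The computation begun at a false start
must eventually meet a bad site. It may do so very far away, but different
computations do so in different places.

\begin{lemma}
\label{false}
There are at most $216D$ false starts.
\end{lemma}

\begin{proof}
Let $x$ be a false start with input $n$. Put $x_{i,j}=(x+je_2)+ie_1$ whenever
this walk exists. Call row $j$ \emph{perfect} if the following hold: all earlier
rows are perfect; the sites $x_{i,j}$ exist and are good for $0\le i\le n+j+2$;
and $x_{i,j}$ has the symbol $T_n(i,j)$ for $0\le i\le n+j+1$. Row $0$ is
perfect. Say that $x$ \emph{owns} the sites $x_{i,j}$ with $0\le i\le n+j+1$ in
its perfect rows.

An owned site determines $x$, $i$ and $j$. Indeed, walk from it in the direction
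$-e_1$ until the letter $\vdash$ appears, and then in the direction $-e_2$ until
a symbol with the attribute ``first'' appears. By Lemma~\ref{grid}(i) these two
walks have $i$ and $j$ steps, and the second ends at $x$. Consequently different
false starts own disjoint sets of sites. Since $\Delta$ is finite, it also
follows that $x$ has a last perfect row $j$.

The site $x_{0,j+1}=x_{0,j}+e_2$ exists. Walk from it in the direction $e_1$. As
long as no bad site has been met, Lemma~\ref{grid}(ii) gives, by induction on
$i$,
\begin{equation}
\label{above}
x_{i,j+1}=x_{i,j}+e_2\qquad(0\le i\le n+j+2).
\end{equation}

Suppose that all the sites $x_{i,j+1}$ with $0\le i\le n+j+3$ are good. By
Lemmas~\ref{grid}(iii) and \ref{tiles}(iii), the symbols of $x_{i,j}-e_1$,
$x_{i,j}$ and $x_{i,j}+e_1$ agree with those of $T_n$ for $0\le i\le n+j+2$.
No position of $T_n$ is last, because $n\notin K$. So (\ref{above}) and
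Lemma~\ref{tiles}(iv) show that the symbol of $x_{i,j+1}$ is $T_n(i,j+1)$ for
these $i$, except possibly for the attribute ``last''. One of these symbols
carries a nonhalting state. By Lemma~\ref{tiles}(v), none of them is last. Thus
row $j+1$ is perfect, a contradiction.

Hence there is a least $i\le n+j+3$ for which $x_{i,j+1}$ is bad. If $i=0$, this
site is one step from $x_{0,j}$. If $i>0$, then by (\ref{above}) it is two steps
from $x_{i-1,j}$, which is either owned by $x$ or one step from a site owned by
$x$. So every false start owns a site that is not $3$-safe. There are at most
$6^3D$ such sites.
\end{proof}

\begin{theorem}
\label{inequality}
Let $q(n)=n^2+\beta n+\gamma$ be a real polynomial that is nonnegative on $K$.
Let $M$ be an integer with $M\ge|\beta|+|\gamma|+1$. Then every colored
$3$-dimensional pseudomanifold satisfies
\[
N_2+\beta N_1+\gamma N_0+2M\,6^{3M+2}\,D\ \ge\ 0 .
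\]
\end{theorem}

\begin{proof}
Put $\Phi=N_2+\beta N_1+\gamma N_0=2N_*+(\beta-1)N_1+\gamma N_0$. We call a site
a corner, an input or shaded according to its symbol.

Step 1 is to assign shaded sites to inputs. Let $x$ be an $M$-safe input. Let
$\iota(x)$ be the largest $i\le M$ such that $x,x-e_1,\ldots,x-(i-1)e_1$ are all
inputs. The sites
\[
y_{s,j}=(x-se_1)+je_2\qquad (s,j\ge0,\ s+j<\iota(x))
\]
are good. By Lemma~\ref{grid}(i),(ii) and induction on $j$, we have
$y_{s,j}-e_1=y_{s+1,j}$ whenever both sites are in this range. Then
Lemma~\ref{tiles}(ii) and a second induction show that all the $y_{s,j}$ are
shaded, and that those with $j>0$ are not first.

In particular, the sites $x+je_2$ with $0\le j<\iota(x)$ are shaded. Each of
them determines $x$ and $j$: walk in the direction $-e_2$ until a symbol with
the attribute ``first'' appears. Hence $N_*\ge\sum_x\iota(x)$, where the sum is
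over the $M$-safe inputs.

Now give weight $\gamma$ to each corner, weight $2\iota(x)+\beta-1$ to each
$M$-safe input $x$, and weight $\beta-1$ to every other input. Then $\Phi$ is at
least the total weight, and each single weight is at least $-M$.

Step 2 is to collect the weights in groups. Let $x$ be a $(2M+2)$-safe corner.
Let $n$ be the largest integer with $0\le n\le M$ such that
$x+e_1,\ldots,x+ne_1$ are inputs. The \emph{group} of $x$ consists of $x$ and
these inputs. By Lemma~\ref{grid}(i), its members are distinct and different
groups are disjoint. The input $x+ie_1$ is $M$-safe and has $\iota=i$. So the
weight of the group is
\[
\gamma+\sum_{i=1}^n(2i+\beta-1)=q(n)\ge-M^2 .
\]
Suppose that $q(n)<0$. Then $n\notin K$. Also $n<M$, since $q(M)>0$. By
Lemma~\ref{tiles}(i), the site $x+(n+1)e_1$ has the terminal symbol, and so $x$
is a false start. By Lemma~\ref{false}, the groups have total weight at least
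$-216M^2D$.

Step 3 deals with the remaining sites. We claim that a $(3M+2)$-safe site $x$ of
negative weight belongs to a group. This is clear for a corner. If $x$ is an
input, then $\iota(x)<M$, because $2M+\beta-1\ge0$. By Lemma~\ref{tiles}(i), the
site $x-\iota(x)e_1$ is a corner. That corner is $(2M+2)$-safe, and its group
contains $x$. This proves the claim. By Lemma~\ref{grid}, the sites outside the
groups have total weight at least $-M6^{3M+2}D$.

Altogether $\Phi\ge-(216M^2+M6^{3M+2})D$. Since $D\ge0$ and
$216M\le6^{3M+2}$, the theorem follows.
\end{proof}

\section{Inequalities and Extreme Rays of the Cone}
\label{sec-cone}

The polytopes of Section~\ref{sec-grid} show that the hypothesis on $q$ in
Theorem~\ref{inequality} cannot be weakened. So every recursively enumerable set
can be read off from the valid inequalities.

\begin{theorem}
\label{universal}
Let $K$ be a recursively enumerable set of nonnegative integers. Let $d\ge4$ and
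$k\ge k(K)+d-4$. There are forms $N_0,N_1,N_2,D$ with integer coefficients such
that, for every $(d,k)$-admissible class $\cK$ and all real $\beta,\gamma$, the
following are equivalent.
\begin{enumerate}
\item[(i)] $n^2+\beta n+\gamma\ge0$ for all $n\in K$.
\item[(ii)] The inequality $N_2+\beta N_1+\gamma N_0+CD\ge0$ holds on $\cK$ for
$C=2M6^{3M+2}$, where $M=\lceil|\beta|+|\gamma|\rceil+1$.
\item[(iii)] This inequality holds on $\cK$ for some real $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d=4$. Theorem~\ref{inequality} says that (i) implies (ii), and (ii) clearly
implies (iii). If (i) fails at $n\in K$, then for any fixed $C$ the polytopes of
Proposition~\ref{polytopes} give the left side the value
\[
\rho m^2(n^2+\beta n+\gamma)+O(m).
\]
This is negative for large $m$, so (iii) fails.

For $d>4$, set aside a set $W$ of $d-4$ colors. Define the four forms using the
other colors, and then replace each $f_S$ by $f_{S\cup W}$. In a
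$(d-1)$-dimensional pseudomanifold $\Delta$, the link of a face with color set
$W$ is a $3$-dimensional pseudomanifold in which no color of $W$ occurs. The
number $f_{S\cup W}(\Delta)$ is the sum of $f_S$ over these links. So (i) again
implies (ii). Conversely, take the $(d-4)$-fold bipyramid over a colored
$4$-polytope, giving each new pair of vertices its own color from $W$. It has
$f_{S\cup W}=2^{d-4}f_S$. So (iii) again implies (i).
\end{proof}

\begin{theorem}
\label{main}
There is a constant $k_0$ with the following property. Let $d\ge4$ and
$k\ge d+k_0$, and let $\cK$ be any $(d,k)$-admissible class. For example, $\cK$
may consist of the $k$-colored boundaries of simplicial $d$-polytopes, or of all
$k$-colored Eulerian complexes of dimension $d-1$.
\begin{enumerate}
\item[(i)] No algorithm decides, given integers $a_S$, whether
$\sum_S a_Sf_S\ge0$ holds on $\cK$.
\item[(ii)] The cone $\cC_{\cK}$ is not semialgebraic. In particular it has
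infinitely many extreme rays, and no finite list of linear inequalities
determines it.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a recursively enumerable set $K$ that is not decidable, and put
$k_0=k(K)-4$.

For a nonnegative integer $a$, the polynomial $(n-a)^2-1$ is nonnegative on $K$
exactly when $a\notin K$. The corresponding inequality in
Theorem~\ref{universal}(ii) has integer coefficients that can be computed from
$a$. An algorithm as in (i) would therefore decide $K$.

Suppose that $\cC_{\cK}$ is semialgebraic. Let $X$ be the set of real numbers $a$
for which there is a real $C$ with
\[
N_2-2aN_1+(a^2-\tfrac19)N_0+CD\ge0\quad\mbox{on }\cC_{\cK}.
\]
By the Tarski--Seidenberg theorem $X$ is semialgebraic, so it has finitely many
connected components. By Theorem~\ref{universal}, $X$ is the set of real numbers
at distance at least $1/3$ from $K$. As $K$ is infinite, this set has infinitely
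many components, a contradiction.

Finally, $\cC_{\cK}$ is closed and lies in the nonnegative orthant, so it is
generated by its extreme rays. If there were finitely many, it would be
polyhedral and hence semialgebraic.
\end{proof}

For polytopes the invalid inequalities can be enumerated, by running through
all colored simplicial polytopes with rational vertices. Taking $K$ to be the
halting set, we see that recognizing an invalid inequality is exactly as hard as
the halting problem.

The constant $k_0$ depends on a universal Turing machine, and we have made no
attempt to keep it small. It would be interesting to know whether $d+1$ colors
suffice for some $d$, and what happens for $3$-polytopes. With only $d$ colors,
as in the order complex of an Eulerian poset, the link of a face of codimension
two consists of even cycles. No such link is a triangle, so the Unfolding Lemma
does not apply. The face lattice of an uncolored polytope does have triangular
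intervals. To answer Nevo's question by our method, one would have to make its
ordinary flag numbers distinguish many kinds of vertices.

\begin{thebibliography}{99}

\bibitem{Bayer-Hetyei} M. M. Bayer and G. Hetyei, Flag vectors of Eulerian
partially ordered sets, \emph{European J. Combin.} \textbf{22} (2001), 5--26.

\bibitem{Berger} R. Berger, The undecidability of the domino problem,
\emph{Mem. Amer. Math. Soc.} \textbf{66} (1966).

\bibitem{Billera-Hetyei} L. J. Billera and G. Hetyei, Linear inequalities for
flags in graded partially ordered sets, \emph{J. Combin. Theory Ser. A}
\textbf{89} (2000), 77--104.

\bibitem{Billera-Lee} L. J. Billera and C. W. Lee, A proof of the sufficiency of
McMullen's conditions for $f$-vectors of simplicial convex polytopes,
\emph{J. Combin. Theory Ser. A} \textbf{31} (1981), 237--255.

\bibitem{ES} H. Edelsbrunner and R. Seidel, Voronoi diagrams and arrangements,
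\emph{Discrete Comput. Geom.} \textbf{1} (1986), 25--44.

\bibitem{Ewald-Shephard} G. Ewald and G. C. Shephard, Stellar subdivisions of
boundary complexes of convex polytopes, \emph{Math. Ann.} \textbf{210} (1974),
7--16.

\bibitem{Hatami-Norine} H. Hatami and S. Norine, Undecidability of linear
inequalities in graph homomorphism densities, \emph{J. Amer. Math. Soc.}
\textbf{24} (2011), 547--565.

\bibitem{Karu} K. Karu, The $cd$-index of fans and posets,
\emph{Compos. Math.} \textbf{142} (2006), 701--718.

\bibitem{Kobbelt} L. Kobbelt, $\sqrt3$-subdivision, \emph{Proc. SIGGRAPH 2000},
103--112.

\bibitem{Nevo-yard} E. Nevo, Complexity yardsticks for $f$-vectors of polytopes
and spheres, \emph{Discrete Comput. Geom.} \textbf{64} (2020), 347--354.

\bibitem{Nevo-affine} E. Nevo, Finite affine systems for flag vectors of
polytopes, arXiv:2612.21555 (2026).

\bibitem{SZ} H. Sj\"oberg and G. M. Ziegler, Semi-algebraic sets of $f$-vectors,
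\emph{Israel J. Math.} \textbf{232} (2019), 827--848.

\bibitem{Stanley-balanced} R. P. Stanley, Balanced Cohen--Macaulay complexes,
\emph{Trans. Amer. Math. Soc.} \textbf{249} (1979), 139--157.

\bibitem{Stanley-g} R. P. Stanley, The number of faces of a simplicial convex
polytope, \emph{Adv. Math.} \textbf{35} (1980), 236--238.

\bibitem{Stanley-flag} R. P. Stanley, Flag $f$-vectors and the $cd$-index,
\emph{Math. Z.} \textbf{216} (1994), 483--499.

\bibitem{Wang} H. Wang, Proving theorems by pattern recognition II,
\emph{Bell System Tech. J.} \textbf{40} (1961), 1--41.

\bibitem{Watson-Cubitt} J. D. Watson and T. S. Cubitt, Computational complexity
of the ground state energy density problem, \emph{Proc. 54th ACM Symposium on
Theory of Computing} (2022).

\end{thebibliography}

\end{document}
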